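\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\id}{\mathbf{id}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\sS}{\mathscr S}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\argmin}{argmin}

\title[A direct proof of linearization in viscoelasticity]{A direct proof of the passage from nonlinear to linearized viscoelasticity}
\author{Claude}
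\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Friedrich and Kru\v{z}\'ik proved that quasistatic evolutions of nonsimple Kelvin--Voigt materials converge, for small strains, to the solution of linearized viscoelasticity, and that this limit commutes with time discretization. We give a short, self-contained proof. It subtracts the linear time-incremental equation from the nonlinear one and tests with the difference of the solutions. No compactness argument for the nonlinear solutions, $\Gamma$-convergence, or geometric rigidity theorem enters the limit passage. The result is an error estimate in $H^1$ that is uniform in $t\in[0,\infty)$ and in the time step, and that does not need well-prepared initial data. We also reprove the accompanying existence theorems.
\end{abstract}

\maketitle

\section{Introduction}

Under a small load $\delta f$, the quasistatic deformation $y$ of a second-grade Kelvin--Voigt solid with reference configuration $\Omega\subset\R^d$ satisfies
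\begin{equation}\label{eq:NL}
-\Div\Big(\partial_FW(\nabla y)-\delta^{2-p\alpha}\Div\partial_GP(\nabla^2y)+\partial_{\dot F}R(\nabla y,\partial_t\nabla y)\Big)=\delta f .
\end{equation}
Here $W$ is the stored energy density, $P$ is a convex strain-gradient energy of $p$-growth in the spirit of Toupin \cite{Toupin}, and $R$ is a dissipation potential which is frame indifferent in the sense of Antman \cite{Antman}. Inserting $y=\id+\delta u$ and letting $\delta\to0$ leads formally to
\begin{equation}\label{eq:L}
-\Div\big(\C_We(u)+\C_De(\partial_tu)\big)=f,\qquad e(u)=\sym\nabla u .
\end{equation}
Friedrich and Kru\v{z}\'ik \cite{FK} constructed solutions of \eqref{eq:NL} by time-incremental minimization and justified this limit for discrete solutions, for continuous solutions, and for simultaneously vanishing $\delta$ and time step. Our purpose is to prove their results by a simpler argument.

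The proof in \cite{FK} views \eqref{eq:NL} as a metric gradient flow, following \cite{MOS,AGS}. It combines geometric rigidity \cite{FJM}, the static $\Gamma$-limit \cite{DNP}, lower semicontinuity of slopes, and abstract convergence theorems of the type in \cite{Serfaty}. This identifies a weak limit, and convergence of the energies then gives strong convergence. Later works treat richer models, with heat conduction \cite{BFK} or inertia \cite{BKK}, by extracting a limit and passing to it in the weak formulation. They too use rigidity and $\Gamma$-convergence. We do not address those models.

Our strategy is to estimate the error directly. With the viscous form as scalar product on $H^1_0$, equation \eqref{eq:L} is an ordinary differential equation $\dot u+Lu=\ell$ with a bounded positive operator $L$. After a Taylor expansion, each nonlinear increment is an implicit Euler step for this equation with two additional terms. One is of order $\delta^\alpha$. The other is the force $\xi$ generated by the hyperstress. We do not show that $\xi$ is small. The equation bounds it in terms of the velocity, and convexity of $P$ gives it a favorable sign when it is tested with the error, up to the cost of smoothing the \emph{linear} solution. Summing over the steps proves all three convergence statements.

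The ingredients have well-known origins. The Taylor expansions and the convexity of the energy at small strains appear in \cite{FK}. Testing with a difference of solutions is the standard stability argument for monotone evolutions and their discretizations \cite{Brezis,NSV}. For convex gradient flows in a fixed Hilbert space, stability without well-prepared data is classical \cite{Attouch}. That theory does not apply directly, since the dissipation in \eqref{eq:NL} depends on the state. Our treatment of $\xi$ is the device of Falk \cite{Falk} for variational inequalities, and the replacement for rigidity is the familiar fact that the determinant is a null Lagrangian. In the existence proof we pass to the limit in the Euler--Lagrange equations by convexity, in the spirit of \cite{MR}.

Section~\ref{sec:model} contains the model and the results, and Section~\ref{sec:prelim} the notions from metric spaces in which they are phrased. Section~\ref{sec:prop} collects the basic estimates, and Section~\ref{sec:proofs} completes the proofs. The main result, Theorem~\ref{th:main}, is proved in Section~\ref{sec:passage} and is independent of the existence theory in Lemma~\ref{lem:upper} and Section~\ref{sec:existence}.

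Throughout, $V=H^1_0(\Omega;\R^d)$ and $X=W^{2,p}_0(\Omega;\R^d)$. Constants $c,C>0$ may depend on the data of the model and on an energy bound $M$, but never on $\delta$, on time, or on the time step.

\section{The model and main results}\label{sec:model}

\subsection{The nonlinear setting}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain, and fix $p>d$, $0<\alpha<1$, and $f\in L^\infty(\Omega;\R^d)$. We describe a deformation $y=\id+\delta u$ by its rescaled displacement $u\in X$ and write $F_u=\Id+\delta\nabla u$. The assumptions are those of \cite{FK}.

\smallskip
\textbf{Energy:} The density $W:\R^{d\times d}\to[0,\infty]$ is continuous, frame indifferent, and $C^3$ near $SO(d)$. The density $P:\R^{d\times d\times d}\to[0,\infty)$ is frame indifferent, convex, and $C^1$. Moreover,
\begin{equation}\label{eq:WP}
\begin{gathered}
W(F)\ge c\dist^2(F,SO(d)),\qquad W=0\ \text{ on }SO(d),\\
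c|G|^p\le P(G)\le C|G|^p,\qquad |\partial_GP(G)|\le C|G|^{p-1}.
\end{gathered}
\end{equation}
For $u\in X$ we set
\[
\cP_\delta(u)=\frac1{\delta^{p\alpha}}\int_\Omega P(\delta\nabla^2u),\qquad
\phi_\delta(u)=\frac1{\delta^2}\int_\Omega W(F_u)+\cP_\delta(u)-\int_\Omega f\cdot u,
\]
and $\sS^M_\delta=\{u\in X:\phi_\delta(u)\le M\}$. By \eqref{eq:WP}, $\cP_\delta$ is convex, continuous, and G\^ateaux differentiable on $X$.

\smallskip
\textbf{Dissipation:} The function $D:GL_+(d)\times GL_+(d)\to[0,\infty)$ is symmetric, satisfies the triangle inequality, and vanishes exactly when $F_1^\top F_1=F_2^\top F_2$. It obeys $D(Q_1F_1,Q_2F_2)=D(F_1,F_2)$ for $Q_1,Q_2\in SO(d)$. Its square is $C^3$ near $SO(d)\times SO(d)$, and
\begin{equation}\label{eq:D}
D(F,\Id)\ge c\dist(F,SO(d))\quad\text{for $F$ near $SO(d)$}.
\end{equation}
We set
\[
H_F=\tfrac12\partial^2_{F_1^2}D^2(F,F),\qquad R(F,\dot F)=\tfrac12H_F[\dot F,\dot F],\qquad
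\cD_\delta(u,v)=\frac1\delta\Big(\int_\Omega D^2(F_u,F_v)\Big)^{1/2}.
\]

\smallskip
\textbf{Equation:} A \emph{weak solution} of \eqref{eq:NL} is a function $u\in L^\infty(0,\infty;X)$ with $\dot u\in L^2(0,\infty;V)$ such that, for a.e.\ $t$ and all $\varphi\in X$,
\begin{equation}\label{eq:weak}
\int_\Omega\big(\delta^{-1}\partial_FW(F_u)+H_{F_u}\nabla\dot u\big):\nabla\varphi+\delta^{1-p\alpha}\int_\Omega\partial_GP(\delta\nabla^2u):\nabla^2\varphi=\int_\Omega f\cdot\varphi .
\end{equation}

\subsection{The linear problem}
Let $\C_W=\partial^2_{F^2}W(\Id)$ and $\C_D=H_{\Id}$. Since $\dist(\Id+sF,SO(d))=|s||\sym F|+O(s^2)$, both quadratic forms are bounded below by $c|\sym F|^2$. They vanish on skew matrices $A$, because $W(e^{sA})=D(e^{sA},\Id)=0$, and hence depend only on $\sym F$. By Korn's inequality,
\[
\la u,v\ra=\int_\Omega\C_D[\nabla u,\nabla v]
\]
is a scalar product on $V$ whose norm $\|\cdot\|$ is equivalent to the $H^1$-norm. Define $L:V\to V$ and $\ell\in V$ by
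\[
\la Lu,v\ra=\int_\Omega\C_W[\nabla u,\nabla v],\qquad \la\ell,v\ra=\int_\Omega f\cdot v .
\]
Then $L$ is bounded and self-adjoint, and $\la Lu,u\ra\ge\lambda\|u\|^2$ for some $\lambda>0$. The weak form of \eqref{eq:L} is
\begin{equation}\label{eq:ODE}
\dot u+Lu=\ell\quad\text{in }V.
\end{equation}
The associated energy and distance are $\phi_0(u)=\frac12\la Lu,u\ra-\la\ell,u\ra$ and $\cD_0(u,v)=\|u-v\|$.

\subsection{Main results}
Discrete solutions, minimizing movements ($MM$, $GMM$), slopes, and curves of maximal slope are defined in Section~\ref{sec:prelim}. An index $\delta$ refers to the triple $(\sS^M_\delta,\cD_\delta,\phi_\delta)$, and an index $0$ to $(V,\cD_0,\phi_0)$. The first two theorems are \cite[Theorems 2.1 and 2.2]{FK}.

\begin{theorem}[Nonlinear problem]\label{th:NL}
Let $M>0$, let $\delta$ be sufficiently small depending on $M$, and let $u_0\in\sS^M_\delta$.
\begin{itemize}
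\item[(i)] The set $GMM_\delta(u_0)$ is not empty.
\item[(ii)] The slope $|\partial\phi_\delta|$ is a strong upper gradient. Every $u\in GMM_\delta(u_0)$ is a curve of maximal slope, and for all $T>0$
\begin{equation}\label{eq:EI}
\frac12\int_0^T|u'|^2\,dt+\frac12\int_0^T|\partial\phi_\delta|^2(u)\,dt+\phi_\delta(u(T))=\phi_\delta(u_0).
\end{equation}
\item[(iii)] Every $u\in GMM_\delta(u_0)$ is a weak solution of \eqref{eq:NL}.
\end{itemize}
\end{theorem}

\begin{theorem}[Linear problem]\label{th:L}
For $u_0\in V$, equation \eqref{eq:ODE} has a unique solution $u$ with $u(0)=u_0$, and $MM_0(u_0)=\{u\}$. The slope $|\partial\phi_0|$ is a strong upper gradient, and $u$ is the only curve of maximal slope starting from $u_0$.
\end{theorem}

\begin{theorem}[From the nonlinear to the linear problem]\label{th:main}
Let $u_0\in V$. Let $u$ be the solution of \eqref{eq:ODE} and $\tilde Z_\tau$ the linear discrete solution, both starting from $u_0$. Then
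\[
\omega(\delta):=\sup_{t\ge0}\,\inf_{z\in X}\big(\|u(t)-z\|+\cP_\delta(z)\big)\to0\quad\text{as }\delta\to0.
\]
For every $M>0$ there are $\delta_0,C>0$ with the following property. Let $\delta\le\delta_0$ and $u_0^\delta\in\sS^M_\delta$, and put
\[
\eta=\|u^\delta_0-u_0\|+C\big(\delta^\alpha+\omega(\delta)^{1/2}\big).
\]
Then, for all $\tau>0$, all nonlinear discrete solutions $\tilde U_\tau$ starting from $u_0^\delta$, all $u_\delta\in GMM_\delta(u_0^\delta)$, and all $t\ge0$,
\begin{itemize}
\item[(i)] $\|\tilde U_\tau(t)-\tilde Z_\tau(t)\|\le\eta$,
\item[(ii)] $\|u_\delta(t)-u(t)\|\le\eta$,
\item[(iii)] $\|\tilde U_\tau(t)-u(t)\|\le\eta+\tau\|Lu_0-\ell\|$.
\end{itemize}
In particular, let $\delta_k\to0$, $\sup_k\phi_{\delta_k}(u_0^k)<\infty$, and $u_0^k\to u_0$ in $H^1$. Then the errors in {\rm(i)} and {\rm(ii)} tend to zero uniformly in $t\ge0$, and so does the error in {\rm(iii)} along any $\tau_k\to0$.
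\end{theorem}

Theorem 2.3 of \cite{FK} is the last assertion, pointwise in $t$ and under the additional hypothesis $\cP_{\delta_k}(u_0^k)\to0$.

\begin{rem}[Conventions]
The load term in \cite{FK} is $\delta^{-1}\int_\Omega f\cdot y$, and the proofs there are written for $f=0$. We have dropped the constant $\delta^{-1}\int_\Omega f\cdot\id$, which does not affect the evolution, and energy bounds refer to this normalization. The hypotheses of \cite[Theorem 2.3]{FK} imply our energy bound: they give $F_{u_0^k}\to\Id$ uniformly, and $W(F)\le C|F-\Id|^2$ near $\Id$. Smoothness is stated for $D$ in \cite{FK}, but it is the smoothness of $D^2$ that is used, there and here.
\end{rem}

\section{Preliminaries: Minimizing movements and curves of maximal slope}\label{sec:prelim}

\subsection{Definitions}
We use the terminology of \cite{AGS}. Let $(\sS,\cD)$ be a metric space and $\phi:\sS\to\R$. A \emph{discrete solution} with step $\tau>0$ is a sequence with
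\begin{equation}\label{eq:incr}
U^n\in\argmin_{v\in\sS}\Big(\frac1{2\tau}\cD(v,U^{n-1})^2+\phi(v)\Big),\qquad n\ge1.
\end{equation}
We identify it with the function given by $\tilde U_\tau(0)=U^0$ and $\tilde U_\tau=U^n$ on $((n-1)\tau,n\tau]$. In a linear space we write $\dot U^n=(U^n-U^{n-1})/\tau$.

A curve $u:[0,\infty)\to\sS$ with $u(0)=u_0$ belongs to $GMM(u_0)$ if, for some sequence $\tau_j\to0$, there are discrete solutions with $\phi(\tilde U_{\tau_j}(0))\to\phi(u_0)$ and $\tilde U_{\tau_j}(t)\to u(t)$ for all $t\ge0$. It belongs to $MM(u_0)$ if this holds for every sequence $\tau_j\to0$.

The \emph{metric derivative} of an absolutely continuous curve $v$, which exists a.e., and the \emph{slope} of $\phi$ are
\[
|v'|(t)=\lim_{s\to t}\frac{\cD(v(s),v(t))}{|s-t|},\qquad
|\partial\phi|(u)=\limsup_{w\to u}\frac{(\phi(u)-\phi(w))^+}{\cD(u,w)} .
\]
A function $g:\sS\to[0,\infty]$ is a \emph{strong upper gradient} if, for every absolutely continuous $v:[a,b]\to\sS$, the function $g\circ v$ is Borel and $|\phi(v(b))-\phi(v(a))|\le\int_a^bg(v)|v'|\,dt$, where $\infty\cdot0=0$. A locally absolutely continuous curve $u$ is a \emph{curve of maximal slope} if
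\[
(\phi\circ u)'\le-\tfrac12|u'|^2-\tfrac12|\partial\phi|^2(u)\quad\text{a.e.}
\]

\subsection{A criterion for upper gradients}
The next lemma is needed only for Theorem~\ref{th:NL}(ii). It is essentially \cite[Theorem 1.2.5]{AGS}, and we include a proof for completeness.

\begin{lemma}\label{lem:upper}
Let $\phi$ be lower semicontinuous and bounded below. Suppose that, for some $\kappa>0$,
\begin{equation}\label{eq:global}
\phi(u)-\phi(w)\le\kappa\,|\partial\phi|(u)\,\cD(u,w)\quad\text{for all }u,w\in\sS .
\end{equation}
Then $g=|\partial\phi|$ is a strong upper gradient.
\end{lemma}

\begin{proof}
The supremum of $(\phi(u)-\phi(w))^+/\cD(u,w)$ over $0<\cD(u,w)<r$ is lower semicontinuous in $u$ and tends to $g(u)$ as $r\to0$. Thus $g$ is Borel. Let $v$ be absolutely continuous with $g(v)|v'|\in L^1(a,b)$; otherwise there is nothing to prove. For any $\psi:\sS\to\R$ we have
\begin{equation}\label{eq:descent}
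|(\psi\circ v)'|\le|\partial\psi|(v)\,|v'|
\end{equation}
wherever both derivatives exist and the slope is finite. This follows by taking difference quotients on the side where $\psi\circ v$ decreases.

The functions $\phi_k(u)=\inf_w(\phi(w)+k\cD(u,w))\le\phi(u)$ are $k$-Lipschitz and converge pointwise to $\phi$. If $\kappa g(u)\le k$, then \eqref{eq:global} and the triangle inequality give
\[
\phi(w)+k\cD(u',w)\ge\phi(u)-\kappa g(u)\cD(u,u')\quad\text{for all }u',w,
\]
so that $\phi_k(u)-\phi_k(u')\le\kappa g(u)\cD(u,u')$. Hence $|\partial\phi_k|\le\min\{k,\kappa g\}$ everywhere. Integrating \eqref{eq:descent} for $\psi=\phi_k$ over subintervals and letting $k\to\infty$ shows that $\phi\circ v$ is absolutely continuous with $|(\phi\circ v)'|\le\kappa g(v)|v'|$ a.e. The factor $\kappa$ can be omitted: by \eqref{eq:descent} where $g(v)<\infty$, and trivially where $g(v)=\infty$.
\end{proof}

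\section{Properties of energies and dissipation distances}\label{sec:prop}

\subsection{Basic properties}

\begin{lemma}[Small strains]\label{lem:small}
For $0<\delta\le1$ and $u\in\sS^M_\delta$ we have
\[
\|u\|+\cP_\delta(u)\le C,\qquad \|\delta\nabla u\|_{L^\infty}\le C\delta^\alpha,\qquad \phi_\delta(u)\ge-C .
\]
\end{lemma}

\begin{proof}
Put $a^2=\delta^{-2}\int_\Omega W(F_u)$ and $b^p=\cP_\delta(u)$. Morrey's inequality in $W^{1,p}_0$ gives
\begin{equation}\label{eq:morrey}
\|\delta\nabla u\|_{L^\infty}\le C\|\delta\nabla^2u\|_{L^p}\le C\delta^\alpha b .
\end{equation}
Consider $N(F)=|F|^2-d-2(\det F-1)$. The boundary condition implies $\int_\Omega\Div u=0$ and $\int_\Omega\det F_u=|\Omega|$, whence
\[
\int_\Omega N(F_u)=\delta^2\int_\Omega|\nabla u|^2 .
\]
Write $F=Q(\Id+B)$ with $Q\in SO(d)$ and $|B|=\dist(F,SO(d))\le|F-\Id|$. Then
\[
N(F)=|B|^2-2\big(\det(\Id+B)-1-\tr B\big)\le C|B|^2(1+|B|)^{d-2}.
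\]
With \eqref{eq:WP} and \eqref{eq:morrey} this yields $\|u\|^2\le Ca^2(1+b)^{d-2}$. Consequently,
\[
a^2+b^p\le M+C\|u\|\le M+\tfrac12a^2+C(1+b)^{d-2}.
\]
Since $p>d-2$, both $a$ and $b$ are bounded, and all claims follow.
\end{proof}

For $F,F'$ near $\Id$ define
\[
\HH(F,F')=\frac12\int_0^1\partial^2_{F_1^2}D^2\big(F'+s(F-F'),F'\big)\,ds .
\]
This tensor is Lipschitz in $(F,F')$, and $\HH(F,F)=H_F$. Both $W$ at $\Id$ and $D^2(\cdot,F')$ at $F'$ attain the minimum value $0$. Taylor's formula therefore gives
\begin{align}
|\partial_FW(F)-\C_W(F-\Id)|&\le C|F-\Id|^2,\label{eq:T1}\\
\tfrac12\partial_{F_1}D^2(F,F')&=\HH(F,F')(F-F'),\label{eq:T2}\\
|D^2(F',F)-H_F[F'-F,F'-F]|&\le C|F-F'|^3.\label{eq:T3}
\end{align}
We write $\la\varphi,\psi\ra_u=\int_\Omega H_{F_u}[\nabla\varphi,\nabla\psi]$ and $\|\varphi\|_u^2=\la\varphi,\varphi\ra_u$.

\begin{lemma}[Distance and convexity]\label{lem:local}
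There is $\rho>0$, independent of $\delta$, such that on the open convex set $K_\delta=\{u\in X:\|\delta\nabla u\|_{L^\infty}<\rho\}$ the following holds.
\begin{itemize}
\item[(i)] $|\cD_\delta(u,v)^2-\|u-v\|_u^2|\le C\|F_u-F_v\|_{L^\infty}\|u-v\|^2$.
\item[(ii)] $\frac12\|\varphi\|\le\|\varphi\|_u\le2\|\varphi\|$ for $\varphi\in V$, and $\frac12\|u-v\|\le\cD_\delta(u,v)\le2\|u-v\|$.
\item[(iii)] $\phi_\delta$ is convex.
\end{itemize}
\end{lemma}

\begin{proof}
Integrating \eqref{eq:T3} gives (i). Together with $|H_{F_u}-\C_D|\le C\rho$, this gives (ii) for small $\rho$. The second derivative of $\phi_\delta-\cP_\delta$ in direction $\varphi$ is $\int_\Omega\partial^2_{F^2}W(F_u)[\nabla\varphi,\nabla\varphi]\ge(\lambda-C\rho)\|\varphi\|^2$, which proves (iii).
\end{proof}

From now on $\delta\le\delta_0$, where $\delta_0\le1$ is so small that the bound $C\delta_0^\alpha$ in Lemma~\ref{lem:small} is less than $\rho$. In particular, $\sS^M_\delta\subset K_\delta$.

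\subsection{The incremental equation}
For $u,u'\in K_\delta$ and $v\in V$, define $\Xi(u,u',v)\in V$ by
\begin{equation}\label{eq:Xi}
\la\Xi(u,u',v),\varphi\ra=\int_\Omega f\cdot\varphi-\int_\Omega\big(\delta^{-1}\partial_FW(F_u)+\HH(F_u,F_{u'})\nabla v\big):\nabla\varphi,\qquad\varphi\in V.
\end{equation}
This is the force which the hyperstress has to balance.

\begin{lemma}[Discrete solutions]\label{lem:discrete}
Let $(U^n)$ be a discrete solution in $\sS^M_\delta$ with step $\tau$. Put $\xi^n=\Xi(U^n,U^{n-1},\dot U^n)$ and $m_n=1+\|\dot U^n\|$. Then
\begin{gather}
\tau\sum\nolimits_{n\ge1}\|\dot U^n\|^2\le C,\label{eq:diss}\\
\cP_\delta(U^n)+\la\xi^n,z-U^n\ra\le\cP_\delta(z)\quad\text{for all }z\in X,\label{eq:sub}\\
\dot U^n+LU^n=\ell-\xi^n+r^n,\quad\text{where }\ \|r^n\|\le C\delta^\alpha m_n\ \text{ and }\ \|\xi^n\|\le Cm_n.\label{eq:pert}
\end{gather}
\end{lemma}

\begin{proof}
Taking $v=U^{n-1}$ in \eqref{eq:incr} gives $\frac\tau8\|\dot U^n\|^2\le\phi_\delta(U^{n-1})-\phi_\delta(U^n)$. Summation and Lemma~\ref{lem:small} yield \eqref{eq:diss}.

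A competitor with energy above $M$ is worse than $U^{n-1}$. Thus the constraint $\phi_\delta\le M$ in \eqref{eq:incr} is immaterial, and $U^n$ is a minimizer on the open set $K_\delta$. By \eqref{eq:T2}, its Euler--Lagrange equation is $\cP_\delta'(U^n)\varphi=\la\xi^n,\varphi\ra$ for $\varphi\in X$. Convexity of $\cP_\delta$ gives \eqref{eq:sub}.

The equation in \eqref{eq:pert} defines $r^n$, and by \eqref{eq:Xi}
\[
\la r^n,\varphi\ra=\int_\Omega\Big(\C_W\nabla U^n-\delta^{-1}\partial_FW(F_{U^n})+\big(\C_D-\HH(F_{U^n},F_{U^{n-1}})\big)\nabla\dot U^n\Big):\nabla\varphi .
\]
By Lemma~\ref{lem:small}, \eqref{eq:T1}, and the Lipschitz continuity of $\HH$, the large bracket is at most $C\delta^\alpha(|\nabla U^n|+|\nabla\dot U^n|)$ in modulus. As $\|U^n\|\le C$, this bounds $r^n$. The equation then bounds $\xi^n$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{The linear problem}

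\begin{proof}[Proof of Theorem~\ref{th:L}]
Let $u_\infty=L^{-1}\ell$. The linear incremental problem is equivalent to $\dot Z^n+LZ^n=\ell$. The continuous and discrete solutions starting from $u_0$ are thus unique and given by
\begin{equation}\label{eq:explicit}
u(t)=u_\infty+e^{-tL}(u_0-u_\infty),\qquad Z^n=u_\infty+(1+\tau L)^{-n}(u_0-u_\infty).
\end{equation}
For $s>0$, summing a geometric series gives
\[
0\le(1+s)^{-n}-e^{-ns}\le\frac{(1+s)^{-1}-e^{-s}}{1-(1+s)^{-1}}=\frac1s\int_0^sre^{-r}\,dr\le s .
\]
If $s=\tau x$ and $t\in((n-1)\tau,n\tau]$, then also $0\le e^{-tx}-e^{-ns}\le s$. Hence $|(1+\tau x)^{-n}-e^{-tx}|\le\tau x$ for $x>0$, and the spectral theorem yields
\begin{equation}\label{eq:euler}
\|\tilde Z_\tau(t)-u(t)\|\le\tau\|Lu_0-\ell\|\quad\text{for all }t\ge0 .
\end{equation}
Since $(1+\tau L)^{-1}$ is a contraction, discrete solutions whose initial values tend to $u_0$ have the same limit. So $MM_0(u_0)=\{u\}$.

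The functional $\phi_0$ is smooth on the Hilbert space $V$, so $|\partial\phi_0|(v)=\|Lv-\ell\|$. Along an absolutely continuous curve $v$ we have $|v'|=\|\dot v\|$ and $(\phi_0\circ v)'=\la Lv-\ell,\dot v\ra$. Thus the slope is a strong upper gradient, and the maximal slope inequality reads $\|\dot v+Lv-\ell\|^2\le0$, which is \eqref{eq:ODE}.
\end{proof}

\subsection{Passage to the linear problem}\label{sec:passage}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Step 1: Smoothing the linear solutions.} For $v\in V$ let
\[
\beta_\delta(v)=\inf_{z\in X}\big(\|v-z\|+\cP_\delta(z)\big).
\]
The functions $\beta_\delta$ are convex and $1$-Lipschitz. They tend to zero pointwise, because $X$ is dense in $V$ and $\cP_\delta(z)\le C\delta^{p(1-\alpha)}\|\nabla^2z\|^p_{L^p}$. The convergence is therefore uniform on the compact set $u([0,\infty))\cup\{u_\infty\}$, and $\omega(\delta)\to0$. By \eqref{eq:explicit} and the Gamma integral, each $Z^n$ with $n\ge1$ is an average of values of $u$:
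\[
Z^n=\int_0^\infty u(\tau s)\,\frac{s^{n-1}e^{-s}}{(n-1)!}\,ds .
\]
Jensen's inequality gives $\beta_\delta(Z^n)\le\omega(\delta)$ for all $n$ and $\tau$.

\emph{Step 2: The error estimate.} Let $(U^n)$ be a nonlinear discrete solution and $e^n=U^n-Z^n$. For every $z\in X$, \eqref{eq:sub} and $\cP_\delta(U^n)\ge0$ imply
\[
-\la\xi^n,e^n\ra=\la\xi^n,Z^n-z\ra+\la\xi^n,z-U^n\ra\le\|\xi^n\|\,\|Z^n-z\|+\cP_\delta(z).
\]
Taking the infimum over $z$, we obtain from \eqref{eq:pert} and Step 1
\[
-\la\xi^n,e^n\ra\le Cm_n\,\omega(\delta).
\]
Subtracting the linear scheme from \eqref{eq:pert} gives $\dot e^n+Le^n=r^n-\xi^n$. We test with $e^n$ and find
\[
\frac{\|e^n\|^2-\|e^{n-1}\|^2}{2\tau}+\lambda\|e^n\|^2\le C\delta^\alpha m_n\|e^n\|+Cm_n\omega(\delta)\le\frac\lambda2\|e^n\|^2+Cm_n^2\big(\delta^{2\alpha}+\omega(\delta)\big).
\]
With $\eps=C(\delta^{2\alpha}+\omega(\delta))$ and $C$ large enough, this implies
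\[
(1+\lambda\tau)\big(\|e^n\|^2-\eps\big)\le\|e^{n-1}\|^2-\eps+\eps\tau\|\dot U^n\|^2 .
\]
By induction and \eqref{eq:diss},
\[
\|e^n\|^2\le\|e^0\|^2+\eps+\eps\tau\sum\nolimits_{j=1}^n\|\dot U^j\|^2\le\|e^0\|^2+C\eps .
\]
This is (i), and adding \eqref{eq:euler} gives (iii).

Finally, $u_\delta\in GMM_\delta(u_0^\delta)$ is the pointwise limit of discrete solutions $\tilde U_{\tau_j}$ in $\sS^M_\delta$, also in $V$ by Lemma~\ref{lem:local}(ii). Apply (iii) to $\tilde U_{\tau_j}$, whose initial values tend to $u_0^\delta$, and let $j\to\infty$. This proves (ii).
\end{proof}

\subsection{Existence of solutions to the nonlinear problem}\label{sec:existence}

\begin{proof}[Proof of Theorem~\ref{th:NL}]
We fix $\delta\le\delta_0$ and write $\sS,\cD,\phi,\cP$ without indices.

\emph{Step 1: The metric space.} By Minkowski's inequality and Lemma~\ref{lem:local}(ii), $\cD$ is a metric on $\sS$. By Lemma~\ref{lem:small}, any sequence in $\sS$ is bounded in $X$, so a subsequence converges weakly in $X$ and strongly in $C^1(\overline\Omega)$. Along it, $\cP$ is lower semicontinuous and $\phi-\cP$ is continuous, so the limit lies in $\sS$. Hence $\sS$ is compact, the topologies of $\cD$, $V$, and $C^1$ agree on $\sS$, and $\phi$ and $\cP$ are lower semicontinuous on $\sS$.

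By Lemma~\ref{lem:local}(iii), $\sS$ is convex. For $u,w\in\sS$ and $w_s=u+s(w-u)$, $0<s\le1$, we have
\[
\phi(u)-\phi(w_s)\ge s\big(\phi(u)-\phi(w)\big),\qquad\cD(u,w_s)\le4s\,\cD(u,w).
\]
Letting $s\to0$ gives \eqref{eq:global} with $\kappa=4$. By Lemma~\ref{lem:upper}, $|\partial\phi|$ is a strong upper gradient.

\emph{Step 2: Existence.} By Step 1, the problems \eqref{eq:incr} have solutions. The piecewise affine interpolant $\hat U_\tau$ of any discrete solution takes values in $\sS$, and \eqref{eq:diss} gives
\begin{equation}\label{eq:affine}
\|\partial_t\hat U_\tau\|_{L^2(0,\infty;V)}\le C,\qquad\|U^n-\hat U_\tau(t)\|+\|U^{n-1}-\hat U_\tau(t)\|\le C\sqrt\tau
\end{equation}
for $t\in[(n-1)\tau,n\tau]$. Take $U^0=u_0$. By the Arzel\`a--Ascoli theorem, $\hat U_\tau$, and hence $\tilde U_\tau$, converges locally uniformly along some sequence $\tau_j\to0$. This proves (i).

\emph{Step 3: The equation.} Let $u\in GMM_\delta(u_0)$ be the limit of $\tilde U_{\tau_j}$. Then $u\in L^\infty(0,\infty;X)$, and $\partial_t\hat U_{\tau_j}\rightharpoonup\dot u$ in $L^2(0,\infty;V)$ by \eqref{eq:affine}. For each $t$, both endpoints $U^{n-1},U^n$ of the step containing $t$ converge to $u(t)$ in $V$, and hence in $C^1$. So the coefficients $\partial_FW$ and $\HH$ in \eqref{eq:Xi} converge pointwise and boundedly. The piecewise constant interpolants of $\xi^n$ therefore converge to $\xi=\Xi(u,u,\dot u)$ weakly in $L^2(0,T;V)$ for every $T$. Also $\tilde U_{\tau_j}\to u$ strongly in this space. Integrating \eqref{eq:sub} in time and using Fatou's lemma, we get
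\[
\int_a^b\big(\cP(u)+\la\xi,z-u\ra\big)\,dt\le(b-a)\cP(z)\qquad\text{for }0\le a<b,\ z\in X.
\]
Since $X$ is separable and $\cP$ is continuous on $X$, for a.e.\ $t$ we have
\[
\cP(u(t))+\la\xi(t),z-u(t)\ra\le\cP(z)\quad\text{for all }z\in X.
\]
Choosing $z=u(t)\pm s\varphi$ and letting $s\to0$ gives $\cP'(u(t))\varphi=\la\xi(t),\varphi\ra$. This is \eqref{eq:weak}, and (iii) follows.

\emph{Step 4: The energy identity.} By Lemma~\ref{lem:local}(i),(ii) and Step 1, $u$ is locally absolutely continuous for $\cD$, and $\cD(u(t),w)/\|u(t)-w\|_{u(t)}\to1$ as $w\to u(t)$ in $\sS$. Hence $|u'|(t)=\|\dot u(t)\|_{u(t)}$ for a.e.\ $t$. Equation \eqref{eq:weak} states that $\phi'(u(t))\varphi=-\la\dot u(t),\varphi\ra_{u(t)}$ for $\varphi\in X$. By convexity,
\begin{equation}\label{eq:VI}
\phi(u(t))-\phi(w)\le\la\dot u(t),w-u(t)\ra_{u(t)}\quad\text{for all }w\in\sS .
\end{equation}
It follows that $|\partial\phi|(u)\le|u'|\in L^2(0,\infty)$. As the slope is a strong upper gradient, $\phi\circ u$ is absolutely continuous and $|(\phi\circ u)'|\le|\partial\phi|(u)|u'|$ a.e.

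By \eqref{eq:VI}, the function $s\mapsto\phi(u(s))+\la\dot u(t),u(s)\ra_{u(t)}$ is minimal at $s=t$. Differentiating gives $(\phi\circ u)'=-|u'|^2$ a.e. Thus $|u'|^2\le|\partial\phi|(u)|u'|$, and so $|\partial\phi|(u)=|u'|$ a.e. We conclude that
\[
(\phi\circ u)'=-\tfrac12|u'|^2-\tfrac12|\partial\phi|^2(u)\quad\text{a.e.}
\]
Integration yields \eqref{eq:EI} and completes the proof of (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L.~Ambrosio, N.~Gigli, G.~Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, Birkh\"auser, Basel, 2005.

\bibitem{Antman} S.~S.~Antman, \emph{Physically unacceptable viscous stresses}, Z. Angew. Math. Phys. \textbf{49} (1998), 980--988.

\bibitem{Attouch} H.~Attouch, \emph{Variational Convergence for Functions and Operators}, Pitman, Boston, 1984.

\bibitem{BFK} R.~Badal, M.~Friedrich, M.~Kru\v{z}\'ik, \emph{Nonlinear and linearized models in thermoviscoelasticity}, Arch. Ration. Mech. Anal. \textbf{247} (2023); arXiv:2203.02375.

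\bibitem{BKK} B.~Bene\v{s}ov\'a, M.~Kampschulte, M.~Kru\v{z}\'ik, \emph{On the passage from nonlinear to linearized viscoelastodynamics}, arXiv:2603.02988 (2026).

\bibitem{Brezis} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

\bibitem{DNP} G.~Dal Maso, M.~Negri, D.~Percivale, \emph{Linearized elasticity as $\Gamma$-limit of finite elasticity}, Set-Valued Anal. \textbf{10} (2002), 165--183.

\bibitem{Falk} R.~S.~Falk, \emph{Error estimates for the approximation of a class of variational inequalities}, Math. Comp. \textbf{28} (1974), 963--971.

\bibitem{FK} M.~Friedrich, M.~Kru\v{z}\'ik, \emph{On the passage from nonlinear to linearized viscoelasticity}, SIAM J. Math. Anal. \textbf{50} (2018), 4426--4456; arXiv:1705.06438.

\bibitem{FJM} G.~Friesecke, R.~D.~James, S.~M\"uller, \emph{A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity}, Comm. Pure Appl. Math. \textbf{55} (2002), 1461--1506.

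\bibitem{MOS} A.~Mielke, C.~Ortner, Y.~\c{S}eng\"ul, \emph{An approach to nonlinear viscoelasticity via metric gradient flows}, SIAM J. Math. Anal. \textbf{46} (2014), 1317--1347.

\bibitem{MR} A.~Mielke, T.~Roub\'i\v{c}ek, \emph{Thermoviscoelasticity in Kelvin--Voigt rheology at large strains}, Arch. Ration. Mech. Anal. \textbf{238} (2020), 1--45.

\bibitem{NSV} R.~H.~Nochetto, G.~Savar\'e, C.~Verdi, \emph{A posteriori error estimates for variable time-step discretizations of nonlinear evolution equations}, Comm. Pure Appl. Math. \textbf{53} (2000), 525--589.

\bibitem{Serfaty} S.~Serfaty, \emph{Gamma-convergence of gradient flows on Hilbert and metric spaces and applications}, Discrete Contin. Dyn. Syst. \textbf{31} (2011), 1427--1451.

\bibitem{Toupin} R.~A.~Toupin, \emph{Elastic materials with couple-stresses}, Arch. Ration. Mech. Anal. \textbf{11} (1962), 385--414.

\end{thebibliography}

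\end{document}
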